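\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dv}{\,d\mathrm{vol}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

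\title{Non-Existence of Smooth Dirac Observables\\ for Closed Vacuum Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Dirac observable of vacuum general relativity on a closed
three-manifold is constant on the constraint set near every solution without
Killing fields, provided that it is real analytic, or smooth on some Sobolev
space of initial data. No locality is assumed. The proof tests the first four
derivatives of an observable against colliding gravitational waves.
\end{abstract}

\section{Statement of the Problem}

Let $\Sigma$ be a closed connected three-manifold and let $\Lambda\in\R$. We
write $\cP$ for the space of smooth pairs $u=(\gamma,K)$ of a Riemannian metric
and a symmetric two-tensor on $\Sigma$, and $\cP^s$ for the pairs of Sobolev
class $H^s$, where $s\geq4$ is an integer. The initial data for the Einstein
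equation $\Ric(g)=\Lambda g$ form the zero set $\cC\subseteq\cP$ of the
constraint map
\[
 \Phi(u)=\big(R_\gamma-|K|^2+(\tr K)^2-2\Lambda,\ \Div K-d\tr K\big).
\]
If $\Sigma$ is moved inside the resulting spacetime along a tangent vector field
$X$, then the data change by the Lie derivative $\cL_Xu$. If it is moved in the
normal direction with lapse $N$, then they change by
\[
 Z_N(u)=\big(2NK,\ \nabla^2N-N(\Ric_\gamma+(\tr K)K-2K\circ K-\Lambda\gamma)\big).
\]
On $\cC$, these are the Hamiltonian vector fields of the constraints. The problem
of observables asks for the functions that are invariant under all of them.

\begin{definition}\label{def:obs}
A \emph{smooth Dirac observable} is a $C^\infty$ function $F\colon U\to\R$ on an
open subset $U$ of $\cP^s$, for some $s$, such that
$DF(u)\cL_Xu=0$ and $DF(u)Z_N(u)=0$ for all $u\in U\cap\cC$ and all smooth $X$
and $N$.
\end{definition}

Let $A_u$ be the formal adjoint of $D\Phi(u)$. We call $u\in\cC$ \emph{regular} if
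$A_u$ is injective. This means that the development of $u$ has no Killing field
\cite{Mon75}; for genericity results see \cite{BCS05}. The constraint set is a
manifold near a regular point, and its tangent space $T_u\cC$ consists of the
smooth solutions $v=(\delta\gamma,\delta K)$ of $D\Phi(u)v=0$. In terms of the
momentum $\pi^{ij}=(K^{ij}-\gamma^{ij}\tr K)\dv_\gamma$, the one-form
\[
 \Theta_u(v)=-\int_\Sigma\gamma_{ij}\,\delta\pi^{ij}
 =\int_\Sigma\big(\langle K,\delta\gamma\rangle+2\,\delta(\tr K)\big)\dv_\gamma
\]
is a primitive of the canonical symplectic form $\omega=d\Theta$. Finally,
$u\in\cC$ determines the Weyl tensor $W$ of its development along $\Sigma$, and we
put $|W|^2=W_{\alpha\beta\rho\sigma}W^{\alpha\beta\rho\sigma}$. Most of our work
goes into the following infinitesimal statement.

\begin{proposition}\label{prop:main}
Let $F\colon U\to\R$ be a smooth Dirac observable, and let $u\in U\cap\cC$ be a
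regular point for which $|W|^2$ does not vanish identically on $\Sigma$. Then
$DF(u)=\varphi\,\Theta_u$ on $T_u\cC$, for a real number $\varphi$ with
$\Lambda\varphi=0$.
\end{proposition}

Its proof occupies Sections \ref{sec:diag} to \ref{sec:coll}. In Section
\ref{sec:const} we remove the condition on $W$ and the remaining multiple of
$\Theta$, which gives our main result.

\begin{theorem}\label{thm:main}
Let $F\colon U\to\R$ be a smooth Dirac observable. Then every regular point of
$U\cap\cC$ has a neighbourhood in $\cC$ on which $F$ is constant.
\end{theorem}

Since $s$ may be arbitrarily large and $U$ arbitrarily small, the smoothness
hypothesis is met in each of the following situations.
\begin{itemize}
\item $F$ is the integral of a smooth function of a finite jet of $u$. More
 generally, $F$ may pair a product of $n$ such functions, taken at $n$
 independent points, with an arbitrary distribution on $\Sigma^n$.
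\item $F$ is a smooth function of finitely many quantities of this kind, of simple
 eigenvalues of the Laplacian of $\gamma$, and of holonomies along fixed loops of
 connections built locally from $\gamma$ and $K$.
\item $F$ is \emph{any real analytic function} on an open subset of the Fr\'echet
 manifold $\cP$, that is, one with local holomorphic extensions. Such an
 extension is continuous, hence bounded on a ball for some $H^s$ norm. By the
 Cauchy inequalities, its Taylor series converges on a ball in $\cP^s$.
\item $F$ is given, and smooth, only on the submanifold $\Phi^{-1}(0)$ of $\cP^s$
 near a regular point. Composing it with the map $R$ of Lemma \ref{lem:retr}
 extends it to an open subset of $\cP^{s+2}$.
\end{itemize}
We do use that one Sobolev space serves for all derivatives of $F$. The theorem
does not exclude functions that are smooth only on $\cP$, with $D^nF$ requiring
more and more regularity as $n$ grows. It shows rather that the relational
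observables obtained by solving the field equations up to a prescribed reading of
a clock (cf.\ \cite{Dit06}) cannot be smooth on any $\cP^s$ near a regular point,
unless they are locally constant there. We make no assertion about data with
Killing fields.

The problem goes back at least to Bergmann \cite{Ber61}. Kucha\v{r} \cite{Kuc81}
excluded observables that are linear in the momenta. Torre \cite{Tor93} excluded
integrals of local densities, using the classification of generalised symmetries
\cite{AT96}, and left the non-local case open. Dittrich, H\"ohn, Koslowski and
Nelson \cite{DHKN15} conjectured that full general relativity has no smooth Dirac
observables in the absence of special asymptotics or matter, without specifying a
function space. Theorem \ref{thm:main} proves this on the regular part of $\cC$
for smoothness in the sense of Definition \ref{def:obs}. Their evidence came from
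chaos, whereas our obstruction appears in arbitrarily short times. The theorem of
\cite{PSC23} concerns a different question, namely whether Borel observables can
separate all spacetimes.

Several ideas in the proof have earlier sources. That non-trivial scattering
forces an additive conserved quantity to be a momentum is the principle of Coleman
and Mandula \cite{CM67}, and of Zakharov and Schulman \cite{ZS88} for classical
waves. Probing a spacetime by the interaction of four waves is the method of
\cite{KLU18,UW20} in inverse problems. High-frequency expansions for the Einstein
equation are due to Isaacson \cite{Isa68} and Choquet-Bruhat \cite{CB69}. Lemma
\ref{lem:diag} combines the way regularity is gained from equivariance in
\cite{EM70} with a device from the cohomology of Lie algebras of sections, where
an invariance identity confines a multilinear form to the diagonal (cf.\
\cite[Sect.~2]{JW13}).

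\section{Diagonality of the Derivatives}\label{sec:diag}

Fix a smooth Dirac observable $F$ and a regular point $u_0\in U\cap\cC$. We first
arrange that $F$ is invariant under spatial diffeomorphisms also off the
constraint set. The tool is an equivariant form of the usual construction of the
constraint manifold (cf.\ \cite{FM79}).

\begin{lemma}\label{lem:retr}
For each $r\geq4$ there is a smooth map $R(u)=u+A_uY(u)$ from a neighbourhood of
$u_0$ in $\cP^{r+2}$ to $\cP^r$ with $\Phi\circ R=0$ and the following properties.
\begin{enumerate}
\item Each $u\in\cC$ in this neighbourhood is regular, and satisfies $R(u)=u$ and
 $DR(u)=1-A_u(A_u^*A_u)^{-1}D\Phi(u)$.
\item $R$ takes smooth families in $\cP$ to smooth families in $\cC$. On $\cP$ it
 commutes, for small times, with pull-back by the flow of any vector field.
\item $Y(u)=-P_u^{-1}\Phi(u)$ for a smooth family of isomorphisms
 $P_u\colon H^{r+2}\times H^{r+1}\to H^{r-2}\times H^{r-1}$.
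\end{enumerate}
\end{lemma}

\begin{proof}
The operator $A_u$ acts on pairs $(N,X)$, with order two in $N$ and order one in
$X$. The $K$-component of its Douglis--Nirenberg symbol is a non-zero multiple of
$\xi\odot X-\langle\xi,X\rangle\gamma$, where $\odot$ is the symmetrised product.
For $\xi\neq0$ this vanishes only if $X=0$, and then the $\gamma$-component is
$N(|\xi|^2\gamma-\xi\otimes\xi)$. So the symbol is injective, and
$A_{u_0}^*A_{u_0}=D\Phi(u_0)A_{u_0}$ is elliptic, formally self-adjoint and
injective. It is therefore an isomorphism between the spaces in 3. The implicit
function theorem gives a unique small solution $Y(u)\in H^{r+2}\times H^{r+1}$ of
$\Phi(u+A_uY)=0$. This proves 1, and 3 holds with
$P_u=\int_0^1D\Phi(u+\tau A_uY(u))A_u\,d\tau$.

If $\psi_\tau$ is the flow of $X$, then uniqueness gives
$\psi_\tau^*Y(u)=Y(\psi_\tau^*u)$ for small $\tau$. For smooth $u$ the right-hand
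side is a smooth curve. Hence $\cL_X^jY(u)\in H^{r+2}\times H^{r+1}$ for all $j$
and $X$, with smooth dependence on any parameters in $u$. This proves 2.
\end{proof}

The function $F\circ R$ agrees with $F$ on $\cC$, and has the same differential on
$T_u\cC$. As the constraints propagate, $Z_N(u)$ lies in $T_u\cC$, so $F\circ R$ is
again a smooth Dirac observable. We replace $F$ by $F\circ R$ and $s$ by $s+2$.
Then $DF(u)\cL_Xu=0$ holds for \emph{all} smooth $u$ near $u_0$.

Pseudodifferential operators will be of type $(1,0)$. A family depending on a
parameter $t$ has \emph{order $m$} if each of its $t$-derivatives is locally
bounded among the operators of order $m$. We shall often use the following
consequence of the Landau--Kolmogorov inequalities, to which we refer as
\emph{interpolation}. Suppose that smooth functions $f_\lambda$ are $O(\lambda^a)$
and that all their derivatives are $O(\lambda^b)$, locally uniformly and with $b$
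fixed. Then all derivatives are $O(\lambda^{a'})$ for every $a'>a$. In particular,
a symbol of finite order that is $O(|\xi|^a)$ has order $a'$.

\begin{lemma}\label{lem:diag}
Let $\cG$ be a smooth function on an open set of $H^r$ sections of a tensor bundle
over $\Sigma$, with $D\cG(z)\cL_Xz=0$ for all smooth $z$ and $X$. Let $z_t$ be a
smooth family of smooth sections, and let $\cK_n$ be the Schwartz kernel of
$D^n\cG(z_t)$. Then there is an $r'$, depending only on $r$ and $n$, such that
\begin{equation}\label{eq:conormal}
 \partial_t^l\cL_{X_1}\cdots\cL_{X_j}\cK_n\in H^{-r'}(\Sigma^n)
\end{equation}
for all $l$, $j$ and all vector fields $X_1,\dots,X_j$, acting diagonally on
$\Sigma^n$. The bounds are locally uniform in $t$ and uniform on bounded sets of
vector fields. In particular, $\cK_1$ is smooth, and $\cK_2$ is the kernel of a
family of pseudodifferential operators of finite order.
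\end{lemma}

\begin{proof}
Differentiating the invariance $n$ times gives
\[
 \sum_{i=1}^nD^n\cG(z)(h_1,\dots,\cL_Xh_i,\dots,h_n)
 =-D^{n+1}\cG(z)(\cL_Xz,h_1,\dots,h_n).
\]
By induction, the distribution in \eqref{eq:conormal} is a finite sum of kernels of
forms $D^{n+i}\cG(z_t)(v_1,\dots,v_i,\,\cdot\,)$, where the $v$'s are iterated Lie
and time derivatives of $z_t$. Each of these forms is bounded on $(H^r)^n$,
whatever the value of $i$. This gives \eqref{eq:conormal}, and hence the
smoothness of $\cK_1$.

The fields $X\oplus X$ generate the $C^\infty(\Sigma^2)$-module of all vector
fields tangent to the diagonal. Away from the diagonal, take $X$ supported near
only one of the two points. Near it, the fields $\partial_{x_i}+\partial_{x'_i}$
and $x_j\partial_{x_i}+x'_j\partial_{x'_i}$ generate $(x_j-x'_j)\partial_{x_i}$.
So $\cK_2$ and its $t$-derivatives are conormal to the diagonal, of one fixed
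order. They are pseudodifferential kernels by \cite[Thm.~18.2.8]{Hor85}.
\end{proof}

Let $g_0=-dt^2+\gamma_t$ be the development of $u_0$ in Gaussian coordinates on
$M=I\times\Sigma$, with $I$ a small open interval around $0$. For a metric $g$ near
$g_0$ we put $E(g)=\Ric(g)-\Lambda g$ and $G(g)=E(g)-\frac12(\tr_gE(g))g$. We denote
by $u_t(g)$ the data induced on $\Sigma_t=\{t\}\times\Sigma$, and by $n$ the future
unit normal. For a smooth vector field $\zeta$ on $M$, let
\[
 F_t^\zeta(g)=F(u_t(g))-\int_{\Sigma_t}G(g)(n,\zeta)\dv .
\]
The second term is a combination of the constraints, because
$\Phi(u_t)=(2G(n,n),G(n,\cdot)|_{T\Sigma})$. Both terms depend only on
$z_t(g)=(g,\partial_tg)|_{\Sigma_t}$, which is a section of a tensor bundle over
$\Sigma$. Lemma \ref{lem:diag} applies to the first term, and the second is local.

\begin{proposition}\label{prop:cons}
For $r$ large there is a continuous linear functional $B_t(g)$ on the $H^r$
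sections of $S^2T^*M|_{\Sigma_t}$, depending smoothly on $t$ and on
$z_t(g)\in H^r$, such that for all smooth $g$ near $g_0$
\begin{equation}\label{eq:cons}
 \frac{d}{dt}F_t^\zeta(g)=B_t(g)E(g).
\end{equation}
Moreover, $B_t(g_0)h=\int_{\Sigma_t}V^{\alpha\beta}h_{\alpha\beta}\dv$ for a smooth
symmetric tensor field $V=V_\zeta$ on $M$.
\end{proposition}

\begin{proof}
The function $f(u,N)=DF(u)Z_N(u)$ is smooth for $u\in\cP^{s+2}$ and $N\in H^{s+2}$,
and vanishes for $u\in\cC$. Apply Lemma \ref{lem:retr} with index $s+2$. For smooth
$u$ near $u_0$ we get $f(u,N)=f(u,N)-f(R(u),N)=b(u,N)\Phi(u)$, where
\[
 b(u,N)=\int_0^1D_uf\big(u+\tau A_uY(u),N\big)A_uP_u^{-1}\,d\tau .
\]
A metric with lapse $N$ and shift $X$ satisfies
$\partial_tu_t=Z_N(u_t)+\cL_Xu_t+(0,NE|_{T\Sigma})$. Together with the Bianchi
identity $\Div G=0$, this gives
\[
 \frac{d}{dt}F_t^\zeta(g)=b(u_t,N)\Phi(u_t)+DF(u_t)(0,NE|_{T\Sigma})
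 +\int_{\Sigma_t}NG^{\alpha\beta}\nabla_\alpha\zeta_\beta\dv ,
\]
which has the form \eqref{eq:cons}.

Now let $g=g_0$. The kernel of $DF(u_t)$ is smooth by Lemma \ref{lem:diag}.
Differentiating $f=b\,\Phi$ at $u_t\in\cC$ yields
\[
 b(u_t,1)D\Phi(u_t)=D^2F(u_t)(Z_1(u_t),\,\cdot\,)+DF(u_t)DZ_1(u_t),
\]
and the right-hand side has a smooth kernel by the same lemma. Thus $A_{u_t}$ maps
the distribution $b(u_t,1)$ to a smooth section that depends smoothly on $t$.
Applying $(A_{u_t}^*A_{u_t})^{-1}A_{u_t}^*$ shows that $b(u_t,1)$ is smooth on $M$.
\end{proof}

From now on, $D^nF_t$ stands for the $n$-th derivative of $F^\zeta_t$ at $g_0$, and
primes on differential operators such as $E$ denote derivatives at $g_0$. All of
these are extended multilinearly over $\C$. Our goal is to choose $\zeta$ so that
$V$ is pointwise proportional to the inverse metric.

\section{The Symbol of an Observable}\label{sec:symbol}

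Given $p=(t_0,x_0)\in M$, choose coordinates $x$ centred at $x_0$ in which $g_0(p)$
is the Minkowski metric $\eta$. Locally, this can be done smoothly in $p$. The
brackets $\langle\cdot,\cdot\rangle$ will denote complex bilinear contraction with
$\eta$. For $\nu\in\{2,3\}$ and a large parameter $\mu$, we put
\[
 T=\mu^{-\nu},\qquad \lambda=\mu/T,\qquad \theta=\frac1{\nu+1},\qquad
 y=T^{-1}(t-t_0,x),
\]
so that $\mu=\lambda^\theta$ and $T\lambda^2=\lambda^{1+\theta}$. We describe tensors
by their components in the coordinates $(t,x)$, regarded as functions of $y$ on the
slab $|y^0|\leq1$. For a covector $\xi=(\xi_0,\vec\xi\,)$, let $\cW_\xi$ be the space
of formal series
\[
 \ee^{\ii\mu\xi\cdot y}\sum_{j\geq j_0}\mu^{-j}a_j(y)
\]
whose coefficients are smooth and supported in a common compact subset of the slab.
Such a series has \emph{order} $-j_0$ and \emph{amplitude} $a_{j_0}$. It represents a
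wave of frequency $\lambda\xi$ in a region of size $T$.

Differential operators act on $\cW_\xi$ by Taylor expansion of their coefficients at
$p$. If $\vec\xi\neq0$, then so do classical pseudodifferential operators on the
slices, and smoothing operators act by zero. To insert a series into a functional,
we take a Borel sum. Formal identities then hold up to errors $O(\mu^{-\infty})$ in
every $C^j$ norm, which we call \emph{negligible}. Such errors remain negligible in
the multilinear expressions below, because the other arguments have polynomially
bounded norms. All estimates are locally uniform in $p$ and in the covectors and
amplitudes involved.

Let $P$ be $\Box_{g_0}$ plus terms of lower order. Since $\mu^2T\leq1$, we have
\begin{equation}\label{eq:wkb}
 T^2P(\ee^{\ii\mu\xi\cdot y}a)=\ee^{\ii\mu\xi\cdot y}
 \big(-\mu^2\langle\xi,\xi\rangle a+2\ii\mu\,\xi^\sharp\cdot\partial_ya+O(1)\big).
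\end{equation}
If $\langle\xi,\xi\rangle\neq0$, then $P$ is therefore invertible on $\cW_\xi$, and
its inverse does not enlarge supports. If $\xi$ is null (by which we always mean
null and non-zero), then $Pw=f$ has a unique solution in $\cW_\xi$ with prescribed
coefficients on $y^0=-1$. It is found by integrating along the lines parallel to
$\xi^\sharp$, which we call \emph{rays}.

We use the wave gauge relative to $g_0$. Let
$\Gamma_\alpha(g)=g_{\alpha\beta}g^{\rho\sigma}
(\Gamma^\beta_{\rho\sigma}(g)-\Gamma^\beta_{\rho\sigma}(g_0))$ and
$E^\red_{\alpha\beta}=E_{\alpha\beta}-\nabla_{(\alpha}\Gamma_{\beta)}$. Then
$(E^\red)'$ is $-\frac12\Box_{g_0}$ plus a term of order zero, and the Bianchi
identity reads
\begin{equation}\label{eq:bianchi}
 \Box_g\Gamma+\Ric(g)\cdot\Gamma=-2\Div_g\big(E^\red-\tfrac12(\tr_gE^\red)g\big).
\end{equation}
For null $\xi$, let $\cH_\xi$ be the kernel of the surjection
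\[
 S^2\C^4\to\C^4,\qquad
 e\mapsto\xi^\alpha\big(e_{\alpha\beta}-\tfrac12\eta_{\alpha\beta}\tr e\big),
\]
which is the symbol of $\Gamma'$ up to a factor $\ii$. Let $\TT_\xi$ be the
two-dimensional space of trace-free spatial tensors transverse to $\vec\xi$. The
components $e_{0\beta}$ can be removed by subtracting a unique $\xi\odot v$, so
$\cH_\xi=\TT_\xi\oplus(\xi\odot\C^4)$. We write $e^{\TT}$ for the first component of
$e\in\cH_\xi$.

\begin{definition}
A \emph{packet} with null covector $\xi$ is a symmetric two-tensor $w\in\cW_\xi$ of
order zero with $E'w=0$ and $\Gamma'w=0$. We allow it to be defined only for $y^0$
in a subinterval of $[-1,1]$. A \emph{profile} for $\xi$ is a non-negative smooth
function $\chi$ with compact support in the slab that is constant along the rays and
has $\chi(0)=1$.
\end{definition}

The amplitude of a packet takes values in $\cH_\xi$.

\begin{lemma}\label{lem:packets}
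For every profile $\chi$ and every $e\in\cH_\xi$ there is a packet with amplitude
$\chi e$, supported in the support of $\chi$. If $w$ and $w'$ are packets with
covectors $\xi$ and $-\xi$ and amplitudes $a$ and $a'$, then
\begin{equation}\label{eq:stress}
 E''(w,w')=-\tfrac12\lambda^2\langle a^{\TT},a'^{\TT}\rangle\,\xi\otimes\xi
 +O(\lambda^{2-\theta}).
\end{equation}
\end{lemma}

\begin{proof}
We solve $(E^\red)'w=0$ recursively, starting from $a_0=\chi e$. The coefficient of
$\mu^{1-j}$ in $T\Gamma'w$ is the symbol of $\Gamma'$ applied to $a_j$, plus terms in
$a_0,\dots,a_{j-1}$. By surjectivity, we can choose the initial value of $a_j$ so
that this coefficient vanishes on $y^0=-1$. By \eqref{eq:bianchi},
$(\Box_{g_0}+\Lambda)\Gamma'w=0$. Hence $\Gamma'w=0$ and $E'w=0$.

The leading term of $E''(w,w')$ is computed from plane waves
$h=e\,\ee^{\ii\xi\cdot y}$ and $h'=e'\ee^{-\ii\xi\cdot y}$ on Minkowski space. If
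$h=\cL_X\eta$ for a plane wave $X$, then
$\Ric''(h,h')=\cL_X(\Ric'h')-\Ric'(\cL_Xh')=0$, since $\cL_Xh'$ is constant. So we may
assume $e,e'\in\TT_\xi$. In that case we only perturb the metric $c$ on the
transverse plane, by a function of $\xi\cdot y$. The Ricci tensor of such a metric is
\[
 -\big(\tfrac12\tr(c^{-1}\ddot c)-\tfrac14\tr(c^{-1}\dot c\,c^{-1}\dot c)\big)\,
 \xi\otimes\xi ,
\]
and its mixed term is $-(1-\frac12)\langle e,e'\rangle\,\xi\otimes\xi$.
\end{proof}

Let $w\in\cW_\xi$ and $w'\in\cW_{-\xi}$ be solutions of order zero of $E'w=E'w'=0$.
Differentiate \eqref{eq:cons} twice and integrate between two slices $t_1$, $t_2$ of
the slab. Up to a negligible error, we obtain
\begin{equation}\label{eq:two}
 \Big[D^2F_t(w,w')\Big]_{t_1}^{t_2}
 =\int_{t_1\leq t\leq t_2}V\cdot E''(w,w')\dv=O(T^3\lambda^{1+\theta}).
\end{equation}

We now describe $D^2F_t$ on packets by a single operator. Write
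$2(E^\red)'=\partial_t^2+c_1\partial_t+c_2$, where $c_1$ has order zero and $c_2$ has
principal symbol $|\vec\xi\,|^2$. Modulo smoothing operators on the slices, this
factorises as
\[
 (\partial_t+\ii\Omega+c_1)(\partial_t-\ii\Omega),
\]
with $\Omega$ a classical family of principal symbol $|\vec\xi\,|$. Indeed, the
equation $\Omega^2-\ii\dot\Omega-\ii c_1\Omega=c_2$ can be solved order by order. If
$\xi$ is null with $\xi_0>0$, then the left factor is injective on $\cW_\xi$, since it
multiplies amplitudes by $2\ii\lambda\xi_0$. So every packet with $\xi_0>0$ satisfies
$\partial_tw=\ii\Omega w$.

Substituting $\ii\Omega$ for $\partial_t$ in $\Gamma'$ gives an operator $C$ of order
one on the slices, whose symbol is surjective with kernel $\cH_\xi$. Fix Hermitian
metrics on the bundles and put $\Pi=1-C^*(CC^*)^{-1}C$, where the inverse is a
parametrix. Then $\Pi^2=\Pi$ modulo smoothing operators, the principal symbol of $\Pi$
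projects onto $\cH_\xi$, and $\Pi w=w$ for packets with $\xi_0>0$. Regard $D^2F_t$ as
a form in Cauchy data and put $\iota f=(\Pi f,\ii\Omega\Pi f)$. We define
$Q=Q^\zeta$ by
\[
 (Q_tf,f')_{L^2}=D^2F_t\big(\iota f,\overline{\iota f'}\big).
\]
By Lemma \ref{lem:diag}, this is a formally self-adjoint family of pseudodifferential
operators of finite order.

Suppose that $Q$ has order $m$, and choose a Hermitian representative $\sigma_Q$ of
its principal symbol. For null $\xi$ with $\xi_0>0$ and $e,e'\in\cH_\xi$, we set
\[
 q(\xi)(e,e')=\big(\sigma_Q(p,\vec\xi\,)e,\bar e'\big),\qquad
 q(-\xi)(e',e)=q(\xi)(e,e'),
\]
suppressing $p$ from the notation. We call the bilinear form $q$ the \emph{symbol} of
$F^\zeta$.

\begin{lemma}\label{lem:test}
Let $Q$ have order $m$.
\begin{enumerate}
\item If $w$ and $w'$ are packets with covectors $\xi$ and $-\xi$ and amplitudes $a$
 and $a'$, then on the slice $t=t_0+T\tau$ we have
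 \[
  D^2F_t(w,w')=T^3\int_{y^0=\tau}q(\lambda\xi)(a,a')\,d^3y+O(T^3\lambda^{m-\theta}).
 \]
\item If $q=O(|\xi|^{m_1})$ with $m_1\geq m-1$, then $Q$ has order $m'$ for every
 $m'>m_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, we may assume by symmetry that $\xi_0>0$. Then $w$ and $\bar w'$ are packets
with covector $\xi$, so the left-hand side is $(Q_tw,\bar w')_{L^2}$ up to a
negligible error. In the expansion of $Q_tw$, a frequency derivative of the symbol
gains $\lambda^{-1}$, while an $x$-derivative of the amplitude costs $T^{-1}$. The
net gain is $\mu^{-1}=\lambda^{-\theta}$. Freezing the symbol and the volume form at
$p$ causes a relative error $O(T)$, which is smaller.

For 2, note that $Q=\Pi^*Q\Pi$ modulo smoothing operators. Thus $q$ determines
$\sigma_Q$ up to $O(|\xi|^{m-1})$, and the claim follows by interpolation.
\end{proof}

\section{Triviality of the Symbol}\label{sec:coll}

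We shall lower the order of $Q$ step by step. Up to and including Proposition
\ref{prop:descent}, we take $\nu=3$, so that $\theta=\frac14$. We assume that $Q$ has
order $m\geq\frac32$, and we put
\[
 \beta=m-1-\theta\geq\theta .
\]
The error terms in \eqref{eq:two} and in Lemma \ref{lem:test} are then both
$O(T^3\lambda^{1+\beta})$.

\begin{lemma}\label{lem:gauge}
We have $q(\lambda\xi)(e,e')=O(\lambda^{1+\beta})$ if $e$ or $e'$ lies in
$\xi\odot\C^4$.
\end{lemma}

\begin{proof}
By symmetry, we may take $e=\xi\odot v$. Let $X\in\cW_\xi$ be a solution of order zero
of $(\Box_{g_0}+\Lambda)X=0$ with amplitude $\chi v$, for a profile $\chi$. Then
$w=\lambda^{-1}\cL_Xg_0$ is a packet with amplitude $2\ii\chi e$. Choose a cutoff
$\rho(y^0)$ equal to $0$ near $-1$ and to $1$ near $1$. The series
$\lambda^{-1}\cL_{\rho X}g_0$ has order zero and is annihilated by $E'$. It vanishes
near $y^0=-1$ and equals $w$ near $y^0=1$. Apply \eqref{eq:two} to this series and to
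a packet $w'$ with amplitude $\chi e'$. We find $D^2F_t(w,w')=O(T^3\lambda^{1+\beta})$
at $y^0=1$, and Lemma \ref{lem:test} gives the claim.
\end{proof}

The remaining part of $q$ is described by the endomorphism $k(\xi)$ of $\TT_\xi$ with
\[
 q(\xi)(e,e')=\xi_0\langle k(\xi)e,e'\rangle\qquad(e,e'\in\TT_\xi).
\]
It is a symbol of order $m-1$ with real trace.

A \emph{collision} is a quadruple $\xi_1,\dots,\xi_4$ of pairwise linearly independent
null covectors at $p$ with sum zero. The numbers
$s_{ij}=\langle\xi_i+\xi_j,\xi_i+\xi_j\rangle$ are then non-zero for $i\neq j$. They
agree for complementary pairs, and $s_{12}+s_{13}+s_{14}=0$. The next lemma says that
$F$ does not correlate four packets before or after they collide.

\begin{lemma}\label{lem:four}
Let $w_1,\dots,w_4$ be packets whose covectors form a collision. If they are supported
in sufficiently thin tubes around the rays through $y=0$, then
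$D^4F_t(w_1,w_2,w_3,w_4)$ is negligible on the slices $y^0=\pm1$.
\end{lemma}

\begin{proof}
Thin tubes are disjoint on these slices, so the local term of $F_t^\zeta$ does not
contribute. We have to pair the kernel $\cK_4$ of the first term with the tensor
product of the $z_t(w_j)$. This product has the form $c\,\ee^{\ii\mu\psi}$, where
$\psi=\sum_j\vec\xi_j\cdot\vec y_j$, and where $c$ and its $y$-derivatives are
$O(\lambda^4)$. It is supported near the point
$\vec y_j=\mp\vec\xi_j/\xi_{j,0}$.

Any three of the $\xi_j$ are linearly independent, which implies that the four tensors
$\xi_j\otimes\xi_j$ are linearly independent. So
$\sum_j\xi_j\otimes\xi_j/\xi_{j,0}\neq0$. The time components of this tensor vanish
because $\sum_j\xi_j=0$, so its spatial part is non-zero. For thin tubes we can
therefore find a $3\times3$ matrix $L$ with $\sum_j\vec\xi_j\cdot L\vec y_j\neq0$ on
the support of $c$.

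Let $X$ be a vector field on $\Sigma$ that equals $x\mapsto Lx$ near $x_0$. It does not
depend on $T$, and it has the same expression in the variable $\vec y$. Acting
diagonally, it satisfies $X\psi\neq0$ on the support of $c$. With $c'=c/(\ii X\psi)$
we have
\[
 c\,\ee^{\ii\mu\psi}=\mu^{-1}\big(\cL_X(c'\ee^{\ii\mu\psi})
 -(\cL_Xc')\ee^{\ii\mu\psi}\big).
\]
Iterating gives
$c\,\ee^{\ii\mu\psi}=\mu^{-l}\sum_{j\leq l}\cL_X^j(c_{j,l}\ee^{\ii\mu\psi})$, where the
$c_{j,l}$ obey the same bounds as $c$. Move the Lie derivatives onto $\cK_4$ and use
\eqref{eq:conormal}. The pairing is $O(\mu^{-l}\lambda^{4+r'})$ for every $l$, with
$r'$ independent of $l$.
\end{proof}

The strength of the interaction is known. Given a collision and $e_j\in\TT_{\xi_j}$,
consider the formal perturbation
\[
 \eta+\sum_j\sigma_je_j\ee^{\ii\xi_j\cdot y}
 +\sum_{i<j}\sigma_i\sigma_je_{ij}\ee^{\ii(\xi_i+\xi_j)\cdot y}
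\]
of Minkowski space, with $\sigma_j^2=0$. Since $s_{ij}\neq0$, there are unique $e_{ij}$
for which its reduced Ricci tensor vanishes to second order in $\sigma$. Let
$S_l\ee^{-\ii\xi_l\cdot y}$ be the coefficient of $\prod_{j\neq l}\sigma_j$ in that
tensor. By \eqref{eq:bianchi}, the Ricci tensor itself vanishes to second order, and
its third-order coefficient differs from $S_l$ by an element of $\xi_l\odot\C^4$. By
the first variation formula, the number
\[
 \cA(e_1,e_2,e_3,e_4)=\langle e_l,S_l\rangle
\]
is thus minus the coefficient of $\sigma_1\sigma_2\sigma_3\sigma_4$ in the
Einstein--Hilbert density, and does not depend on $l$. Up to a non-zero constant, it is
the tree-level four-graviton amplitude (cf.\ \cite[Sect.~IV]{GJ21}).

Fix a local orientation. Let $e^+$ and $e^-$ be unit vectors in $\TT_\xi$ whose plane
waves have self-dual and anti-self-dual linearised Weyl tensor respectively. They form
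the helicity basis, with all momenta counted as incoming. The following result goes
back to \cite{DeW67}; see \cite[(12.9)]{EH13} for the vanishing and
\cite[\S2.4.2]{BHPZ24} for the formula.

\begin{theorem}\label{thm:amp}
On the helicity bases, $\cA$ vanishes unless exactly two helicities are negative. If
these are the $i$-th and the $j$-th, then its value $\cA_{ij}$ satisfies
$|\cA_{ij}|=c_0\,s_{ij}^4/|s_{12}s_{13}s_{14}|$, with a universal constant $c_0>0$.
\end{theorem}

\begin{proposition}\label{prop:ward}
For every collision and all $e_j\in\TT_{\xi_j}$,
\begin{equation}\label{eq:ward}
 \sum_{l=1}^4\cA\big(e_1,\dots,k(\lambda\xi_l)e_l,\dots,e_4\big)=O(\lambda^\beta).
\end{equation}
\end{proposition}

\begin{proof}
Take packets $w_j$ with amplitudes $\chi_je_j$. We choose the profiles so thin that
Lemma \ref{lem:four} applies and that their supports are disjoint for
$|y^0|\geq\frac12$. For $J\subseteq\{1,2,3,4\}$, put $\sigma^J=\prod_{j\in J}\sigma_j$
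and $\xi_J=\sum_{j\in J}\xi_j$. We look for a metric
\[
 g=g_0+\sum_{1\leq|J|\leq3}\sigma^Jw_J,\qquad w_J\in\cW_{\xi_J},
\]
such that the coefficients of $\sigma^J$ in $E^\red(g)$ vanish for $|J|\leq3$. Each
condition is an equation for $(E^\red)'w_J$, with a source built from the $w_{J'}$ for
$J'\subsetneq J$. To leading order, the source is that of the plane wave problem above,
multiplied by $\lambda^2\prod_{j\in J}\chi_j$.

If $J=\{i,j\}$, then $\xi_J$ is not null. So $w_J$ has order zero and amplitude
$\chi_i\chi_je_{ij}$, and it vanishes for $|y^0|\geq\frac12$. If $J=\hat l$ is the
complement of $l$, then $\xi_J=-\xi_l$ is null, and we solve with zero initial values.
By \eqref{eq:wkb}, $w_{\hat l}$ has order one, and its amplitude $a_l$ satisfies
$\xi_l^\sharp\cdot\partial_ya_l=\ii S_l\prod_{j\neq l}\chi_j$. Multiplying by $\chi_l$
and integrating over the slab gives
\begin{equation}\label{eq:out}
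 \int_{y^0=1}\chi_la_l\,d^3y=-\frac{\ii c}{\xi_{l,0}}\,S_l,\qquad
 c=\int\chi_1\chi_2\chi_3\chi_4\,d^4y>0 .
\end{equation}

The coefficient $\Gamma_J$ of $\sigma^J$ in $\Gamma(g)$ vanishes for $|J|\leq3$. This
holds by construction for $|J|\leq1$. For larger $J$, induction and \eqref{eq:bianchi}
give $(\Box_{g_0}+\Lambda)\Gamma_J=0$, where either $\xi_J$ is not null or $\Gamma_J$
vanishes near $y^0=-1$. It follows that the coefficients of $\sigma^J$ in $E(g)$ vanish
for $|J|\leq3$. It also follows that $\mu^{-1}w_{\hat l}$ is a packet for
$y^0\geq\frac12$, so that $S_l\in\cH_{\xi_l}$ by \eqref{eq:out}.

Now integrate \eqref{eq:cons} over the slab and take the coefficient of
$\sigma_1\sigma_2\sigma_3\sigma_4$. Up to a negligible error, the right-hand side is the
integral of $V$ against the corresponding coefficient of $E(g)$. Each term of that
coefficient contains at most two derivatives and at most one factor $w_{\hat l}$. The
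right-hand side is therefore $O(T^4\lambda^2\mu)=O(\mu T^3\lambda^{1+\beta})$.

The left-hand side is a sum over the partitions of $\{1,2,3,4\}$, evaluated on the two
end slices. The $w_J$ with $|J|=2$ vanish near both slices, and the $w_{\hat l}$ vanish
near the first. The partition into singletons is negligible by Lemma \ref{lem:four}.
What remains is $\sum_lD^2F_t(w_l,w_{\hat l})$ at $y^0=1$. By Lemma \ref{lem:test},
\eqref{eq:out} and Lemma \ref{lem:gauge}, this equals
\[
 -\ii c\,\mu T^3\lambda\sum_l\langle k(\lambda\xi_l)e_l,S_l\rangle
 +O(\mu T^3\lambda^{1+\beta}).
\]
Dividing by $\mu T^3\lambda$ gives \eqref{eq:ward}.
\end{proof}

We next solve this functional equation.

\begin{lemma}\label{lem:linear}
Let $\beta'>\beta$ and $\beta'\neq1$. Then there is a smooth real vector field $\Xi$ on
$M$ such that $k(\xi)=\xi(\Xi)\,\mathrm{id}+O(|\xi|^{\beta'})$. If $m<2$, we may take
$\Xi=0$.
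\end{lemma}

\begin{proof}
It suffices to prove the estimate for $\xi_0>0$. In the helicity basis, write
$ke^\pm=(\kappa\pm d)e^\pm+b^\pm e^\mp$.

In \eqref{eq:ward}, take the $i$-th helicity negative and the other three positive. By
Theorem \ref{thm:amp},
\[
 \sum_{j\neq i}\cA_{ij}\,b^+(\lambda\xi_j)=O(\lambda^\beta)\qquad(i=1,\dots,4).
\]
The symmetric matrix $(\cA_{ij})$ with zero diagonal has determinant
$\prod_{\pm,\pm}(z_1\pm z_2\pm z_3)$, where $z_1^2=\cA_{12}\cA_{34}$,
$z_2^2=\cA_{13}\cA_{24}$ and $z_3^2=\cA_{14}\cA_{23}$. The moduli of $z_1,z_2,z_3$ are
proportional to $s_{12}^4,s_{13}^4,s_{14}^4$. Since the $s_{1j}$ are non-zero real
numbers with sum zero, the largest of these fourth powers exceeds the sum of the other
two. So the determinant is non-zero and $b^+(\lambda\xi_j)=O(\lambda^\beta)$. The same
argument applies to $b^-$.

If instead the helicities $\epsilon_j=\pm1$ have sum zero, then \eqref{eq:ward} gives
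$\sum_j(\kappa+\epsilon_jd)(\lambda\xi_j)=O(\lambda^\beta)$. Linear combinations of
these six relations yield
\begin{equation}\label{eq:additive}
 \sum_j\kappa(\lambda\xi_j)=O(\lambda^\beta),\qquad
 d(\lambda\xi_1)-d(\lambda\xi_2)=O(\lambda^\beta).
\end{equation}
Any two independent null covectors $\xi_1,\xi_2$ with positive time components occur in
a collision, since the decompositions of the timelike covector $\xi_1+\xi_2$ into two
null covectors form a two-sphere. Comparing $\xi$ and $\tau\xi$ with a third covector, we
get $d(\tau\lambda\xi)-d(\lambda\xi)=O(\lambda^\beta)$ for $1\leq\tau\leq2$. As
$\beta>0$, dyadic summation gives $d=O(|\xi|^\beta)$.

It remains to treat $\kappa$. Let $\ell_\xi$ be its differential at $\lambda\xi$ along
the null cone at $p$. This is a linear form on $\xi^\perp$. In the first relation of
\eqref{eq:additive}, keep $\xi_3$ and $\xi_4$ fixed and let $(\xi_1,\xi_2)$ vary in its
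two-sphere. The tangent vectors of this sphere are the pairs $(\alpha,-\alpha)$ with
$\alpha\in\xi_1^\perp\cap\xi_2^\perp$. By interpolation we may differentiate the
relation, and we obtain
\begin{equation}\label{eq:glue}
 \ell_{\xi_1}-\ell_{\xi_2}=O(\lambda^{\beta'-1})\quad\text{on }
 \xi_1^\perp\cap\xi_2^\perp .
\end{equation}

These forms can be glued. Choose a basis $\alpha_1,\dots,\alpha_4$ of null covectors with
positive time components, locally smoothly in $p$. Define a linear form $\Xi_\lambda$ on
$T_p^*M$ by $\Xi_\lambda=\ell_{\alpha_1}$ on $\alpha_1^\perp$ and
$\Xi_\lambda(\alpha_2)=\ell_{\alpha_2}(\alpha_2)$. We claim that, locally uniformly in
$\xi$,
\begin{equation}\label{eq:glued}
 \ell_\xi=\Xi_\lambda|_{\xi^\perp}+O(\lambda^{\beta'-1}).
\end{equation}
For $\xi=\alpha_1$ this holds by definition, and for $\xi=\alpha_2$ by \eqref{eq:glue}. If
$\xi$ is proportional to neither, then $\xi^\perp$ is spanned by its intersections with
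$\alpha_1^\perp$ and $\alpha_2^\perp$, so \eqref{eq:glued} follows from \eqref{eq:glue}. In
particular it holds for $\alpha_3$ and $\alpha_4$. Using these two in the same way covers
a neighbourhood of the two omitted directions.

Comparing \eqref{eq:glued} for $(\tau\xi,\lambda)$ and for $(\xi,\tau\lambda)$ gives
$\Xi_{\tau\lambda}-\Xi_\lambda=O(\lambda^{\beta'-1})$ for $1\leq\tau\leq2$. If $\beta'>1$,
then $\Xi_\lambda=O(\lambda^{\beta'-1})$, and we put $\Xi=0$. If $\beta'<1$, then
$\Xi_\lambda=\Xi+O(\lambda^{\beta'-1})$ for a limit $\Xi$. By interpolation, each
$p$-derivative of $\Xi_{2\lambda}-\Xi_\lambda$ then decays like a power of $\lambda$, so
$\Xi$ is smooth in $p$. In both cases, integrating \eqref{eq:glued} radially gives
$\kappa(\xi)=\xi(\Xi)+O(|\xi|^{\beta'})$. For $\beta'<1$ this relation determines $\Xi$, so
the local definitions agree. It also forces $\Xi=0$ if $m<2$, because
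$\kappa=O(|\xi|^{m-1})$.
\end{proof}

A symbol that is linear in $\xi$ is exactly what the constraints contribute, so it can be
removed.

\begin{proposition}\label{prop:descent}
There is a vector field $\zeta$ for which $Q^\zeta$ has order $\frac{13}{10}$.
\end{proposition}

\begin{proof}
Suppose that $Q^\zeta$ has order $m\geq\frac32$, and let $m'>m-\frac14=1+\beta$. Choose
$\beta'\neq1$ with $\beta<\beta'<m'-1$, and let $\Xi$ be as in Lemma \ref{lem:linear}. We
show that $Q^{\zeta-2\Xi}$ has order $m'$.

The passage from $\zeta$ to $\zeta-2\Xi$ adds $2\int_{\Sigma_t}G(n,\Xi)\dv$ to $F_t^\zeta$,
and hence adds an operator of order two to $Q$. On packets, the second derivative of this
term is $2\int_{\Sigma_t}G''(w,w')(\partial_t,\Xi)\dv$. Formula \eqref{eq:stress} also
holds for $G''$, since its leading term is trace-free. By Lemma \ref{lem:test}, whose
proof applies to the added term on its own, the symbol changes by
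\[
 -\xi_0\,\xi(\Xi)\,\langle e^{\TT},e'^{\TT}\rangle+O(|\xi|^{2-\theta}).
\]
There is no change unless $m\geq2$, and in that case $2-\theta\leq1+\beta$. So
$Q^{\zeta-2\Xi}$ still has order $m$, and by Lemmas \ref{lem:gauge} and \ref{lem:linear}
the new symbol is $O(|\xi|^{1+\beta'})$. The second part of Lemma \ref{lem:test} now shows
that it has order $m'$.

Starting from the finite order of $Q^0$, we reach the order $\frac32$ in finitely many
steps. One more step gives any order larger than $\frac54$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take $u_0=u$, and choose $\zeta$ as in Proposition \ref{prop:descent}. We now use longer
packets, with $\nu=2$, so that $T\lambda^2=\lambda^{4/3}$. Let $w$ have amplitude $\chi e$
with $e\in\TT_\xi$ a unit vector, and apply \eqref{eq:two} to $w$ and $\bar w$ on the whole
slab. By Lemma \ref{lem:test}, the left-hand side is $O(T^3\lambda^{13/10})$. By
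\eqref{eq:stress}, the integral equals
\[
 -\tfrac12T^3\lambda^{4/3}\Big(V_p(\xi,\xi)\int\chi^2\,d^4y+o(1)\Big).
\]
Since $\frac43>\frac{13}{10}$, we get $V_p(\xi,\xi)=0$ for all $p$ and all null $\xi$.
Therefore $V=\varphi\,g_0^{-1}$ for a smooth function $\varphi$ on $M$.

The linearisation of \eqref{eq:cons} now reads
\begin{equation}\label{eq:lin}
 \frac{d}{dt}DF_t(h)=\int_{\Sigma_t}\varphi\,
 \big(\Div\Div h-\Box\tr h-\Lambda\tr h\big)\dv .
\end{equation}
Integrating over $I$ for compactly supported $h$ gives
$\nabla^2\varphi=(\Box\varphi+\Lambda\varphi)g_0$. After taking the trace, this becomes
\begin{equation}\label{eq:hess}
 \nabla^2\varphi=-\tfrac{\Lambda}{3}\varphi\,g_0 .
\end{equation}
Commuting derivatives in \eqref{eq:hess} shows that
$W_{\alpha\beta\rho\sigma}\nabla^\sigma\varphi=0$. In four dimensions
$W_{\alpha\rho\sigma\tau}W_\beta{}^{\rho\sigma\tau}=\frac14|W|^2g_{\alpha\beta}$, so
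$d\varphi=0$ wherever $|W|^2\neq0$. Hence $\varphi$ equals a constant $\varphi_0$ on a
non-empty open set, and $\Lambda\varphi_0=0$. The function $\varphi-\varphi_0$ then also
solves \eqref{eq:hess}, which is a linear ordinary differential equation for its $1$-jet
along any curve. So $\varphi=\varphi_0$ on $M$.

Finally, given $v=(\delta\gamma,\delta K)\in T_u\cC$, put
$h=\rho(t)(\delta\gamma+2t\,\delta K)$, where $\rho$ has compact support in $I$ and equals
$1$ near $0$. Since $v$ solves the linearised constraints, $DF_0(h)=DF(u)v$. Integrating
\eqref{eq:lin} over $t\leq0$ gives
\[
 DF(u)v=-\varphi\int_{\Sigma_0}(\Div h-d\tr h)(\partial_t)\dv=\varphi\,\Theta_u(v),
\]
because $(\Div h)(\partial_t)=-\langle K,\delta\gamma\rangle$ and
$\partial_t\tr h=2\,\delta(\tr K)$ on $\Sigma_0$.
\end{proof}

\section{Constancy of the Observable}\label{sec:const}

Two properties of the constraint manifold are needed to pass from Proposition
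\ref{prop:main} to Theorem \ref{thm:main}. Both can be read off from the packets.

\begin{lemma}\label{lem:rich}
Let $u\in\cC$ be regular.
\begin{enumerate}
\item The form $\omega$ does not vanish on any hyperplane of $T_u\cC$.
\item The point $u$ is a limit in $\cP$ of points of $\cC$ for which $|W|^2$ does not
 vanish identically on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u_0=u$ and $p\in\Sigma_0$. Choose packets with amplitude $\chi e$ that depend
linearly on $e\in\TT_\xi$. The variations of the data that they induce on $\Sigma_0$ solve
the linearised constraints up to a negligible error. By Lemma \ref{lem:retr}, applying
$DR(u)$ changes them negligibly and produces elements $v_e\in T_u\cC\otimes\C$.

To leading order, $v_e$ has $\delta\gamma=\chi e\,\ee^{\ii\mu\xi\cdot y}$ and
$\delta K=\frac{\ii}{2}\lambda\xi_0\,\delta\gamma$. Therefore
\[
 \omega(v_e,\bar v_e)=\ii\lambda\xi_0T^3|e|^2\Big(\int_{y^0=0}\chi^2\,d^3y+o(1)\Big).
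\]
For large $\mu$, this is non-zero for all $e\neq0$. As $\TT_\xi$ is two-dimensional, the
complexification of any hyperplane contains some $v_e$ with $e\neq0$, together with its
conjugate. This proves 1.

The variation of $W(p)$ along $v_e$ is $\lambda^2(W_{\xi,e}+o(1))$, where $W_{\xi,e}$ is the
linearised Weyl tensor of the plane wave. The real parts of the $W_{\xi,e}$ span a non-zero
Lorentz invariant subspace of the space of algebraic Weyl tensors. The latter is
irreducible, so they span all of it. For a fixed large $\mu$ we thus find a
finite-dimensional space of $v\in T_u\cC$ on which $v\mapsto W(R(u+v))(p)$, expressed in an
orthonormal frame, is a submersion at $0$. Since $|W|^2$ is a non-zero quadratic form on the
algebraic Weyl tensors, 2 follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $DF(u)$ is non-zero on $T_u\cC$ at some regular $u\in U\cap\cC$. By Lemma
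\ref{lem:retr}, the same holds at all nearby points of $\cC$. By Lemma \ref{lem:rich} we may
therefore assume that $|W|^2$ does not vanish identically at $u$. Proposition
\ref{prop:main} then applies at all points of $\cC$ near $u$.

Construct $R$ at $u$, and restrict it to a finite-dimensional affine space through $u$ whose
directions lie in $T_u\cC$. Near $u$ we have $d(F\circ R)\wedge R^*\Theta=0$ on this space.
Taking the exterior derivative at $u$, and letting the space vary, gives
$DF(u)\wedge\omega=0$ on $T_u\cC$. So $\omega$ vanishes on the hyperplane $\ker DF(u)$, which
contradicts Lemma \ref{lem:rich}.

Hence $DF$ vanishes on $T_u\cC$ at every regular point of $U\cap\cC$. Given such a point
$u_0$, the derivative of $F\circ R$ vanishes along every segment of smooth data in a small
ball of $\cP^{s+2}$ around $u_0$. Since $F=F\circ R$ on $\cC$, the function $F$ is constant
on the intersection of $\cC$ with that ball.
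\end{proof}

\end{document}
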